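# Smectic-Nematic Phase Transition in a Three-Dimensional Stack of Unlabeled Membranes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a lattice stack of membranes with indistinguishable layers has a smectic and a nematic phase in three dimensions, without mean-field approximation or dimensional expansion. At low temperature the density correlation obeys Caillé's law asymptotically, and dislocations enter its exponent only through the macroscopic compression modulus. At high temperature the correlation decays exponentially, the modulus vanishes, and the director has nematic fluctuations.

## I. Introduction

A picture of a phase transition becomes secure when both phases can be derived from one partition function. For the superfluid this has been done in the Villain model. There the vortex lines are under rigorous control at low temperature [1], and sharp asymptotics of the correlations are known in three dimensions [2] and, recently, in two [3]. Crystals with dislocation lines have also been shown to stay ordered at low temperature [4].

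Our aim is to put the smectic-nematic transition on a similar footing. Kleinert [5] proposed to view it as a transition in which the membranes of a stack lose their identity. He treated the stack in mean-field approximation in $2+\epsilon$ dimensions. A one-loop calculation and a solution for large embedding dimension followed [6]. In these models every membrane keeps its label and has a single-valued displacement. The high-temperature phase of Ref. [5] has a harmonic energy with a tension term, and its displacement correlation falls off like the inverse distance. The mean square displacement is then finite, so the density wave has true long-range order, which a nematic must not have. We shall build the loss of identity into the configuration space, and obtain both phases directly in three dimensions.

The resulting model is a lattice form of de Gennes' theory [7]. It contains the dislocation loops long held responsible for the transition [8], and models of this type have been studied by duality and by simulation [9]. One expects that bound loops merely renormalize the constants in Caillé's harmonic correlation function [10]. We know of no proof of this, nor of the survival of the smectic phase in such a model. The order is only algebraic, and the loops interact through a long-range, strongly anisotropic kernel, so their effect accumulates over all length scales.

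Our first step, a Gaussian transformation followed by a cluster expansion, is taken from Refs. [1,4]. The idea of bounding higher cumulants by singular-integral estimates comes from work on the dipole gas [11]. We combine a version of it with Polchinski's flow equation [12] to identify the exponent.

## II. Stack of Unlabeled Membranes

Let $\theta=2\pi u/a$, where $u$ is the vertical displacement and $a$ the layer spacing. If layers cannot be distinguished, $\theta$ is defined only modulo $2\pi$. We therefore work with its gradient $v$, a real field on the links of a periodic cubic lattice with $N=L^3$ sites. Its lattice curl $dv$ may be any integer multiple of $2\pi$ on each plaquette. We sum over these integers and integrate over the curl-free part of $v$.

The tilt of the molecules is a real field $n=(n_1,n_2)$ on the horizontal links, with zero spatial mean. The Boltzmann weight is $e^{-E/T}$, where

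$$
E=\frac12\sum_{\rm sites}\Big[Bv_3^2+D|v_\perp-n|^2+K_1(\operatorname{div}n)^2+K_2(\nabla_1n_2-\nabla_2n_1)^2+K_3|\nabla_3n|^2\Big]. \tag{2.1}
$$

All five moduli are positive. For $v=\nabla\theta$ and long wavelengths, $n$ follows $\nabla_\perp\theta$. Then (2.1) reduces to the compression and curvature energy $\frac12[B(\partial_z\theta)^2+K_1(\partial_\perp^2\theta)^2]$ of the low-temperature stack in Ref. [5].

With $p_\mu=e^{iq_\mu}-1$, the last three terms of (2.1) have the matrix

$$
F(q)=K_1p_\perp p_\perp^\dagger+K_2\big(|p_\perp|^2-p_\perp p_\perp^\dagger\big)+K_3|p_3|^2 . \tag{2.2}
$$

Its eigenvector $p_\perp$ is the splay-bend mode, with eigenvalue $F_\parallel=K_1|p_\perp|^2+K_3|p_3|^2$. The orthogonal one is the twist-bend mode.

Let $\gamma$ be a unit current along a lattice path from $0$ to $x=(x_\perp,z)\in\mathbb Z^3$, and let $(\cdot,\cdot)$ denote the sum over links. We study the density correlation and the macroscopic compression modulus,

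$$
G_L(x)=\big\langle e^{i(\gamma,v)}\big\rangle,\qquad
B_L=B-\frac{B^2}{TN}\big\langle|\hat v_3(2\pi/L,0,0)|^2\big\rangle . \tag{2.3}
$$

The first is independent of the path. The second is the curvature of the free energy density with respect to a slowly varying imposed dilation. Both are bounded, and we write $G(x)$ and $B_R$ for their limits along any sequence $L\to\infty$ on which they converge. The director spectrum is $S(q)=\langle\hat n\hat n^\dagger\rangle/N$. Bounds on it are meant up to errors that vanish as $L\to\infty$.

**Theorem.** *There are temperatures $0<T_0<T_1<\infty$ and a constant $c>0$, depending only on the moduli, with the following properties.*

*(i) For $T<T_0$ one has $0<B-B_R<e^{-c/T}$. There is an amplitude $0<\mathcal A<\infty$ such that, as $|x|\to\infty$ in any manner,*

$$
G(x)=[\mathcal A+o(1)]\;|x_\perp|^{-2\eta}\exp\!\Big[-\eta\,E_1\Big(\frac{|x_\perp|^2}{4\lambda|z|}\Big)\Big],
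\qquad \eta=\frac{T}{8\pi\sqrt{K_1B_R}},\quad \lambda=\sqrt{\frac{K_1}{B_R}} . \tag{2.4}
$$

*The twist-bend component of $S(q)$ is at most $T/D+e^{-c/T}$.*

*(ii) For $T>T_1$ one has $0\le G(x)\le e^{-|x|_1}$ and $B_R=0$. Moreover $T\tilde F^{-1}\le S\le TF^{-1}$, where $\tilde F$ is (2.2) with $K_2$ and $K_3$ increased by $e^{-cT}$.*

*(iii) $G_L(x)$ is nonincreasing in $T$ and nondecreasing in each modulus. There is a temperature $T_{NA}\in[T_0,T_1]$ such that $\liminf_LG_L(x)$ has a power-law lower bound for every $T<T_{NA}$, and for no $T>T_{NA}$. At every $T>0$, $G(x)\to0$ as $|x|\to\infty$.*

Here $E_1(t)=\int_t^\infty e^{-t'}dt'/t'$. On the axis $x_\perp=0$, Eq. (2.4) is read by continuity and gives $G\propto|z|^{-\eta}$.

Below, $C$ and $c$ are positive constants depending only on the moduli, $\|\cdot\|_r$ is the $\ell^r$ norm, and $d^*$ is the adjoint of $d$.

## III. Nonperturbative Calculation

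### A. Undulations and dislocations

Integrating out $n$ leaves the weight $e^{-(v,Av)/2T}$, with

$$
A(q)=DF(D+F)^{-1}\oplus B\quad(q\neq0),\qquad A(0)=A_0=\operatorname{diag}(D,D,B). \tag{3.1}
$$

Thus $0<A\le b=\max(B,D)$. Let $\Pi$ be the projection onto $\ker d$ that is orthogonal with respect to $A$, and put $P=A(1-\Pi)$. Then $\Pi(0)=1$, and for $q\ne0$

$$
\Pi=\frac{pp^\dagger A}{\omega},\qquad \omega=p^\dagger Ap=B|p_3|^2+\omega_\perp,\qquad \omega_\perp=\frac{DF_\parallel|p_\perp|^2}{D+F_\parallel}.
$$

Every allowed field can be written as $v=2\pi(1-\Pi)m+v_0$, with an integer link field $m$ and $dv_0=0$. The two parts are independent. The undulation $v_0$ is Gaussian with covariance $T\Pi A^{-1}$. The field $m$, taken modulo curl-free integer fields, has weight $e^{-\beta(m,Pm)/2}$ with $\beta=4\pi^2/T$. Hence

$$
G_L(x)=e^{-\frac T2(\gamma,\Pi A^{-1}\gamma)}\,\big\langle\cos2\pi(j,m)\big\rangle,\qquad j=\Pi^\dagger\gamma . \tag{3.2}
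$$

For $q\neq0$ we have $\hat j=Ap\hat f/\omega$, with $\hat f=e^{-iq\cdot x}-1$. Note that $j-\gamma$ lies in the range of $d^*$.

The natural size of a momentum is $\rho=|q_\perp|+|q_3|^{1/2}$, and $\rho^{-k}$ is integrable for $k<4$. Let $e_3$ be the vertical unit vector and $\nu=B|p_3|^2/\omega\in[0,1]$. From (3.1),

$$
c\rho^4\le\omega\le C\rho^4,\qquad Ap=Bp_3e_3+O(\rho^3),\qquad P=B(1-\nu)e_3e_3^\dagger+O(\rho). \tag{3.3}
$$

For fixed $x$, both $|\hat f|^2/\omega$ and $|\hat j|^2$ are at most $C|x|^2/|q|^2$. The momentum sums below therefore converge to integrals, and their $q=0$ terms drop out. Since also $|\hat j|\le C\rho^{-2}$, the Hausdorff-Young inequality gives

$$
\limsup_{L\to\infty}\|j\|_4\le C\qquad\text{uniformly in }x. \tag{3.4}
$$

In contrast, $\|j\|_2^2$ grows logarithmically with $|x|$. This difference will make the second cumulant the only one that affects the exponent.

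The horizontal block of $A$ is at least $c|p|^2$, so $(v,Av)\ge c_0\|dv\|_2^2$ for some $c_0>0$. Minimizing over curl-free additions gives $P\ge c_0d^*d$. We split off this core energy and define

$$
\Gamma=\beta(P-c_0d^*d)\ge0,\qquad \kappa=\beta c_0/2 . \tag{3.5}
$$

**Lemma 1.** *Uniformly in $L$, the operator $\Gamma$ has norm at most $C\beta$ on $\ell^r$ for $4/3\le r\le4$. Its symbol satisfies $|\nabla_q\Gamma|\le C\beta/|q|^2$.*

*Proof.* Say that a symbol has order $k$ if its derivatives $\partial^\alpha$ are $O(\rho^{k-\alpha_1-\alpha_2-2\alpha_3})$. Orders add under multiplication, and smooth periodic symbols have order $0$. Since $p_\perp$ has order $1$ and $p_3$, $F$ have order $2$, the vector $Ap$ has order $2$ and $\omega$ has order $4$. By (3.3), $1/\omega$ has order $-4$. Hence $\Gamma/\beta$ has order $0$.

This gives the gradient bound. It also gives $|\partial^\alpha\Gamma|\le C\beta\prod_\mu|q_\mu|^{-\alpha_\mu}$, which is the hypothesis of the Marcinkiewicz multiplier theorem. The resulting $L^r$ bound passes to all periodic lattices by the standard transference theorems [13], because the symbol is continuous for $q\ne0$. The value at $q=0$ only multiplies the averaging operator, which has norm one. ∎

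### B. Gas of loops

Consider loops with core energy only, in an external plaquette field $\sigma$:

$$
Z(\sigma)=\sum_{M}e^{-\kappa\|M\|_2^2+i(\sigma,M)} .
$$

The sum runs over the distinct fields $M=dm$ with integer $m$.

**Lemma 2.** *For $\kappa$ above an absolute constant,*

$$
Z(\sigma)=e^{-V(d^*\sigma)}[1+\vartheta(\sigma)],\qquad V(h)=-\sum_m w(m)\cos(h,m). \tag{3.6}
$$

*Here $\vartheta$ and its first two derivatives are $O(e^{-cL})$, uniformly in $\sigma$. The sum is over a finite, translation-invariant family of integer link fields. The weights are real, and for every link $e$*

$$
\sum_m|w(m)|\,|m_e|\,\|m\|_1^3\,(1+\operatorname{diam}m)\le\delta=Ce^{-\kappa}. \tag{3.7}
$$

*The same holds if $\kappa$ is replaced by direction-dependent values not smaller than $\kappa$.*

*Proof.* On the dual lattice, $M$ is a conserved integer current with zero total winding. The winding condition is enforced by averaging over constant shifts of $\sigma$, so we first drop it.

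The connected components $Y$ of $M$ then form a gas with hard-core exclusion, with activities bounded by $e^{-\kappa\|Y\|_1}$. At most $C^l$ components of length $\|Y\|_1=l$ pass through a given link. For large $\kappa$ this gives

$$
\sum_{Y'\text{ touching }Y}e^{-\kappa\|Y'\|_1}\,e^{(1+\kappa/2)\|Y'\|_1}\le\|Y\|_1 .
$$

By the Kotecký-Preiss theorem [14], the logarithm of the partition function is then an absolutely convergent sum over clusters. A cluster with total current $M$ and total length $l$ contributes $\Phi\,e^{i(\sigma,M)}$ with real $\Phi$. The clusters through a given link satisfy $\sum|\Phi|e^{\kappa l/2}\le4$.

Clusters with $l\ge L/10$ contribute $O(e^{-cL})$, also after two differentiations. A shorter cluster does not wind, so it does not feel the constant shift. Its current is a sum of loops of total length at most $l$. Filling these loops gives $M=dm$ with $\|m\|_1\le l^2$ and with $m$ supported within distance $Cl$ of the cluster. We choose the fillings covariantly under translations.

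The symmetry $M\to-M$ turns the exponentials into cosines. Since $l\ge4$, the factor $e^{-\kappa l/2}$ absorbs all powers of $l$ and yields (3.7). ∎

For $1\le r\le4$, Eq. (3.7) implies $\sum_m|w(m)||(h,m)|^r\le\delta\|h\|_r^r$. By Hölder's inequality, at every value of the argument,

$$
\big|V^{(k)}[h_1,\dots,h_k]\big|\le\delta\prod_i\|h_i\|_{r_i}\qquad\text{if }\ \sum_i\frac1{r_i}=1,\quad 1\le r_i\le4 . \tag{3.8}
$$

Now let $\phi$ be a Gaussian stress field with covariance $\Gamma$, and write $\mathbb E$ for its expectation. It lies in the range of $d^*$, and $e^{-\beta(m,Pm)/2}=e^{-\kappa\|dm\|_2^2}\,\mathbb E\,e^{i(\phi,m)}$. Define

$$
U(h)=-\ln\mathbb E\,e^{-V(\phi+h)},\qquad \chi=U''(0).
$$

The function $U$ is even. For $h$ in the range of $d^*$, Lemma 2 gives, as $L\to\infty$,

$$
\langle e^{i(h,m)}\rangle=e^{U(0)-U(h)}[1+o(1)],\qquad \langle(h,m)^2\rangle=(h,\chi h)+o(1)\|h\|_2^2 . \tag{3.9}
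$$

The first formula also holds for $h=2\pi j$, because both sides are unchanged when $2\pi\gamma$ is subtracted from $h$.

### C. Integrating out the stress field

We shall compare $\Gamma$ with covariances whose singularity at $q=0$ is smoothed:

$$
\Gamma_s=\Gamma(1-sR),\qquad R(q)=\frac{\varepsilon}{\varepsilon+|p|^2},\qquad 0\le s\le1,\quad0<\varepsilon\le1 .
$$

Since $R$ is convolution with a probability kernel, all $\Gamma_s$ have norm at most $g=C\beta$ on $\ell^r$ for $4/3\le r\le4$. Lemma 1 and $\Gamma(0)=0$ also give

$$
|\nabla_q\Gamma_1|\le C\beta/\varepsilon,\qquad \frac1N\sum_q|\Gamma R|\le C\beta\varepsilon . \tag{3.10}
$$

Let $U_s$ and $\chi_s$ be formed with $\Gamma_s$. We take $T$ so small that Lemma 2 applies, $\beta\ge1$, and $g\delta\le1/4$. The symbol $\delta'$ stands for $\delta$ times a constant and a fixed power of $\beta$. Thus $\delta'\le e^{-c/T}$ for small $T$.

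**Lemma 3.** *Uniformly in $L$, $h$ and $s$:*

*(a) $U_s''(h)$ has norm at most $2\delta$ on $\ell^2$, and $|U_s^{(4)}(h)[h_1,\dots,h_4]|\le64\,\delta\prod_i\|h_i\|_4$.*

*(b) $|\chi_1(q+k)-\chi_1(q)|\le\delta'|k|/\varepsilon$.*

*(c) $|U''(h)_{ee'}|\le\delta'\,l^{-1/5}$ for links $e,e'$ at distance $l\ge1$.*

*Proof.* Let $\xi(t)$ be the stationary Gaussian process with covariance $\Gamma_se^{-|t-t'|}$, and consider

$$
\psi=h+\xi-\mathcal K\,V'(\psi),\qquad (\mathcal KY)(t)=\int_{-\infty}^te^{t'-t}\,\Gamma_sY(t')\,dt' . \tag{3.11}
$$

On bounded paths with the norm $\sup_t\|\cdot\|_r$, the operator $\mathcal K$ has norm at most $g$, and $V''(\psi)$ has norm at most $\delta$. So (3.11) is a contraction for $\psi-\xi$, and its unique solution is smooth in $h$.

The process $\phi=\psi-h$ is the stationary solution of the Langevin equation

$$
d\phi=-[\phi+\Gamma_sV'(\phi+h)]\,dt+\sqrt{2\Gamma_s}\,dW .
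$$

Its invariant law is the Gaussian law reweighted by $e^{-V(\phi+h)}$. Therefore $U_s'(h)=\mathbb E\,Y(0)$, where $Y=V'(\psi)$.

We differentiate (3.11) path by path, denoting derivatives in the directions $h_i$ by subscripts:

$$
\begin{aligned}
\psi_1&=(1+\mathcal KV'')^{-1}h_1,\\
\psi_{12}&=-\mathcal K(1+V''\mathcal K)^{-1}V'''[\psi_1,\psi_2],\\
Y_{123}&=(1+V''\mathcal K)^{-1}\big(V^{(4)}[\psi_1,\psi_2,\psi_3]+V'''[\psi_{12},\psi_3]+V'''[\psi_{13},\psi_2]+V'''[\psi_{23},\psi_1]\big).
\end{aligned}
$$

The inverses have norm at most $2$. For $\|h_i\|_4=1$, Eq. (3.8) gives successively $\|\psi_1\|_4\le2$, $\|\psi_{12}\|_2\le4$, and $\|Y_{123}\|_{4/3}\le64\delta$. This bounds the fourth derivative. The second derivative $U_s''(h)$ is the expectation of

$$
X=V''(1+\mathcal KV'')^{-1},
$$

applied to constant paths and evaluated at $t=0$. This completes (a).

For (b), conjugate with multiplication by $e^{ik\cdot y}$, where $y$ is the lattice position. By (3.7) and the Schur test, $V''$ changes by at most $C\delta|k|$ in $\ell^2$ operator norm. If $\mathcal K$ is built from $\Gamma_1$, it changes by at most $C\beta|k|/\varepsilon$. The resolvent identity then gives, for any path $\psi$,

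$$
\|e^{-ik\cdot y}Xe^{ik\cdot y}-X\|_{2\to2}\le\delta'|k|/\varepsilon . \tag{3.12}
$$

Conjugation shifts the symbol of $\chi_1$ by $k$, so (b) follows.

For (c), take $s=0$. Let $\tilde X$ and $\tilde{\mathcal K}$ be formed with $\Gamma_1$ but with the same path $\psi$. Then $X-\tilde X=-X(\mathcal K-\tilde{\mathcal K})\tilde X$. By Hausdorff-Young and (3.10),

$$
\|\Gamma R\|_{2\to4}\le C\Big(\frac1N\sum_q|\Gamma R|^4\Big)^{1/4}\le C\beta\varepsilon^{1/4}.
$$

So the matrix elements of $X-\tilde X$ are at most $\delta'\varepsilon^{1/4}$.

Now choose a lattice momentum $|k|\le C/l$ whose phases at $e$ and $e'$ differ by an angle between $\pi/2$ and $3\pi/2$. Equation (3.12) gives $|\tilde X_{ee'}|\le\delta'/(\varepsilon l)$. The choice $\varepsilon=l^{-4/5}$ proves (c). ∎

### D. Polarizability of the loops

The response $\chi(q)$ inherits from $\Gamma$ a dependence on the direction in which $q$ tends to zero. We show that its irreducible part

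$$
\Sigma=\chi(1-\Gamma\chi)^{-1},\qquad\text{so that}\qquad\chi=\Sigma(1+\Gamma\Sigma)^{-1}, \tag{3.13}
$$

has no such dependence.

**Lemma 4.** *For all lattice momenta, including zero, $|\Sigma(q)|\le4\delta$ and $|\Sigma(q+k)-\Sigma(q)|\le\delta'|k|^{1/2}$.*

*Proof.* The first bound follows from Lemma 3(a). For the second, form $\Sigma_s$ from $\chi_s$ and $\Gamma_s$, and let a dot denote $\partial_s$. Differentiating the Gaussian integral gives the flow equation [12]

$$
\dot U_s=\tfrac12\operatorname{Tr}(\dot\Gamma_sU_s'')-\tfrac12(U_s',\dot\Gamma_sU_s').
$$

Take two derivatives at $h=0$, where $U_s'$ vanishes. This gives $\dot\chi_s+\chi_s\dot\Gamma_s\chi_s=\mathcal E$, where $\mathcal E$ is half the contraction of $U_s^{(4)}(0)$ with $\dot\Gamma_s=-\Gamma R$. Consequently

$$
\dot\Sigma_s=(1-\chi_s\Gamma_s)^{-1}\,\mathcal E\,(1-\Gamma_s\chi_s)^{-1}.
$$

Expand $\dot\Gamma_s$ in plane waves of unit $\ell^2$ norm. Each has $\ell^4$ norm at most $N^{-1/4}$. Lemma 3(a) and (3.10) therefore give

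$$
|\mathcal E(q)|\le \frac{C\delta}{N}\sum_k|\Gamma(k)R(k)|\le\delta'\varepsilon .
$$

Thus $\Sigma$ and $\Sigma_1$ differ by at most $\delta'\varepsilon$ at every momentum. By Lemma 3(b) and (3.10), $\Sigma_1$ has Lipschitz constant at most $\delta'/\varepsilon$. Hence $|\Sigma(q+k)-\Sigma(q)|\le\delta'(\varepsilon+|k|/\varepsilon)$, and we take $\varepsilon=\min(1,|k|^{1/2})$. ∎

### E. Long-distance limit

By Lemma 4 we may pass to a subsequence on which $\Sigma$ converges uniformly. This does not alter $G$ or $B_R$. Put $\Delta=\beta\Sigma_{33}(0)$ in the limit.

By (3.3) and (3.5), $\Gamma$ equals the rank-one matrix $\beta B(1-\nu)e_3e_3^\dagger$ up to $O(\beta\rho)$. Equation (3.13) and Lemma 4 then give

$$
\beta\chi_{33}(q)=\frac{\Delta}{1+B(1-\nu)\Delta}+O(\delta'\rho^{1/2}). \tag{3.14}
$$

At $q_3=0$, $q\neq0$, we have $\nu=0$ and $\hat v_3=2\pi\hat m_3$. Vertical plane waves with such momenta lie in the range of $d^*$. So (2.3), (3.9) and (3.14) identify $\Delta$:

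$$
B_R=B-\frac{B^2\Delta}{1+B\Delta},\qquad\text{that is,}\qquad\frac1{B_R}=\frac1B+\Delta . \tag{3.15}
$$

In particular $|B-B_R|\le\delta'$.

Write $U(h)-U(0)=\frac12(h,\chi h)+Q(h)$. Lemma 3(a) gives $|Q(h)|\le C\delta\|h\|_4^4$, and shows that $Q$ is Lipschitz on bounded subsets of $\ell^4$, uniformly in $L$. Equations (3.2) and (3.9) yield

$$
\ln G(x)=-T\int\!\frac{d^3q}{(2\pi)^3}(1-\cos q\cdot x)\Big[\frac1\omega+\beta\,\frac{p^\dagger A\chi Ap}{\omega^2}\Big]-Q_x , \tag{3.16}
$$

where $Q_x=\lim_LQ(2\pi j)$. By (3.4), $|Q_x|\le\delta'$ for all $x$.

Using (3.3), (3.14) and (3.15), the bracket in (3.16) becomes

$$
\frac1\omega\,\frac{1+B\Delta}{1+B(1-\nu)\Delta}+O(\delta'\rho^{-7/2})=\frac1{B_R|p_3|^2+\omega_\perp}+O(\delta'\rho^{-7/2}).
$$

The error term is integrable. We have thus shown, uniformly in $x$ and in the chosen sequence,

$$
\Big|\ln G(x)+T\int\!\frac{d^3q}{(2\pi)^3}\,\frac{1-\cos q\cdot x}{B_R|p_3|^2+\omega_\perp}\Big|\le\delta' . \tag{3.17}
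$$

To obtain an amplitude, we must show that $Q_x$ converges as $|x|\to\infty$. Given $\zeta>0$, choose a real field $h$ of finite support whose Fourier transform is within $\zeta$ of $2\pi Ap/\omega$ in $L^{4/3}$. Let $h^x$ be its translate by $x$. As in (3.4),

$$
\limsup_L\|2\pi j-(h^x-h)\|_4\le C\zeta\qquad\text{for all }x .
$$

Since $Q$ is even and translation invariant,

$$
Q(h^x-h)-2Q(h)=-\int_0^1\!\!\int_0^1Q''(th^x-t'h)[h^x,h]\,dt\,dt' .
$$

By Lemma 3(c), the right side tends to zero as $|x|\to\infty$, uniformly in large $L$. So any two values of $Q_x$ at sufficiently distant points differ by $O(\zeta)$. As $\zeta$ is arbitrary, $Q_x$ converges.

Finally, $B_R|p_3|^2+\omega_\perp=B_Rq_3^2+K_1q_\perp^4+O(\rho^6)$. Hence the bracket in (3.16), set to zero outside the Brillouin zone, differs from $e^{-q_\perp^2}/(B_Rq_3^2+K_1q_\perp^4)$ by a function integrable on $\mathbb R^3$. By the Riemann-Lebesgue lemma, this difference contributes a constant plus $o(1)$.

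The remaining integral is Caillé's [10]. Integrating over $q_3$ and writing $q_\perp^{-2}=\int_0^\infty e^{-tq_\perp^2}dt$, we find

$$
T\int_{\mathbb R^3}\!\frac{d^3q}{(2\pi)^3}\frac{(1-\cos q\cdot x)\,e^{-q_\perp^2}}{B_Rq_3^2+K_1q_\perp^4}
=\eta\Big[\ln\frac{|x_\perp|^2}4+E_1\Big(\frac{|x_\perp|^2}{4(1+\lambda|z|)}\Big)+\gamma_E\Big], \tag{3.18}
$$

with Euler's constant $\gamma_E$. Replacing $1+\lambda|z|$ by $\lambda|z|$ changes $E_1$ by at most $\min(1/\lambda|z|,\,4/|x_\perp|^2)$, which tends to zero. This proves (2.4).

## IV. Physical Properties

### A. Smectic phase

The dislocations soften the stack at every temperature. Bounds of this kind are known for Villain vortices [15]; here a short argument suffices.

Let $I_e$ be the ratio of the weights of $m+1_e$ and $m$, where $1_e$ is the unit field on the link $e$. For $h$ in the range of $d^*$, shifting the summation variable gives

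$$
\langle I_e\rangle=1,\qquad\langle I_e\,(h,m)\rangle=-h_e,\qquad\langle I_eI_{e'}\rangle=e^{\beta P_{ee'}} .
$$

The norm of an entrywise product of matrices is at most the product of their norms, and $\|P\|\le b$. So $\sum_eh_eI_e$ has variance at most $(e^{\beta b}-1)\|h\|_2^2$. The Cauchy-Schwarz inequality gives $\langle(h,m)^2\rangle\ge\|h\|_2^2/(e^{\beta b}-1)$, and hence

$$
B-B_R\ge\frac{\beta B^2}{e^{\beta b}-1}>0 . \tag{4.1}
$$

The exponent $\eta$ is therefore strictly larger than its harmonic value, although the splay constant in it is unrenormalized. Replacing $\gamma$ by $k\gamma$ in Section III shows that the $k$th harmonic of the density wave has the exponent $k^2\eta$.

The smectic expels twist and bend. Given $v$, the twist-bend component of $n$ is Gaussian with variance at most $T/D$. Its mean is the same component of $v$ times a factor between $0$ and $1$. Curl-free fields have no such component, so that of $v$ is $2\pi$ times that of $m$. By (3.9) and Lemma 3(a), the spectrum is at most $T/D+8\pi^2\delta$. This completes part (i).

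### B. Monotonicity

Poisson summation turns (2.3) into a ratio of sums over integer currents,

$$
G_L(x)=\frac{\sum_{J\in\mathcal J+\gamma}e^{-\frac T2(J,A^{-1}J)}}{\sum_{J\in\mathcal J}e^{-\frac T2(J,A^{-1}J)}} . \tag{4.2}
$$

Here $\mathcal J$ is the lattice of conserved integer currents with zero winding.

Regev and Stephens-Davidowitz [16, Proposition 4.2] proved that, for any lattice and any shift, such a ratio does not increase when the positive quadratic form is increased. Lattices of lower rank are covered by adding basis vectors whose length tends to infinity.

For $q\neq0$ we have $A^{-1}=A_0^{-1}+(F^{-1}\oplus0)$, and $A^{-1}(0)=A_0^{-1}$. So $TA^{-1}$ increases with $T$ and decreases with each modulus. This proves the monotonicity in part (iii).

### C. Nematic phase

Since $A\le b$, the same inequality bounds (4.2) by the ratio with weight $e^{-T\|J\|_2^2/2b}$. For large $T$ this is a dilute loop gas.

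Admit all windings in both sums. The numerator can only grow, and by the proof of Lemma 2 the denominator changes by a factor $1+O(e^{-cL})$. Each current in the numerator has a connected component that joins $0$ to $x$. Removing it leaves a conserved current, so

$$
0\le G(x)\le\sum_{l\ge|x|_1}\big(Ce^{-T/2b}\big)^l\le e^{-|x|_1}\qquad(x\ne0,\ T\text{ large}). \tag{4.3}
$$

For the elastic properties, we integrate out $v$ first. In a background link field $h$, Poisson summation gives

$$
\int dv\;e^{-(v-h,\,A_0(v-h))/2T}\;\propto\;\sum_{J\in\mathcal J}e^{-\frac T2(J,A_0^{-1}J)+i(J,h)}=e^{-\tilde V(dh)}[1+O(e^{-cL})]. \tag{4.4}
$$

The last step is Lemma 2 on the dual lattice, with $\kappa=T/2b$. By (3.8), $\|\tilde V''\|\le\tilde\delta=Ce^{-T/2b}$.

Take $h=n+h'$, where $h'$ is a vertical field describing an imposed dilation of momentum $(2\pi/L,0,0)$. Now integrate over $n$. The second derivative of the free energy in $h'$ is nonnegative, since the partition function has nonnegative Fourier coefficients. It also equals $T$ times the mean of $\tilde V''[dh',dh']$, minus a variance, up to exponentially small errors. Hence

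$$
0\le B_L\le T\tilde\delta\,(2\pi/L)^2+o(1),
$$

and $B_R=0$.

For $h'=0$ the director has the effective action $\mathcal S=(n,Fn)/2T+\tilde V(dn)$, with Hessian $\mathcal S''\le F/T+\tilde\delta\,d^*d$. On horizontal fields, $d^*d$ is exactly the sum of the twist and bend terms. The Cramér-Rao inequality $S\ge\langle\mathcal S''\rangle^{-1}$ therefore gives $S\ge T\tilde F^{-1}$.

The Fourier coefficients in (4.4) are positive. Completing the square thus gives $\langle e^{(h,n)}\rangle\le e^{T(h,F^{-1}h)/2}$, whence $S\le TF^{-1}$. Both director modes are massless, with finite Frank constants. This completes part (ii).

### D. Transition temperature

Let $T_{NA}$ be the supremum of the temperatures at which $\liminf_LG_L(x)$ is bounded below by a positive multiple of some inverse power of $1+|x|$. By monotonicity, such a bound holds at every lower temperature. Equations (3.17) and (3.18) give $T_{NA}\ge T_0$, and (4.3) gives $T_{NA}\le T_1$. Stiffening any of the five moduli cannot lower $T_{NA}$.

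At any temperature we may bound the cosine in (3.2) by one. The integral (3.18), with $B$ in place of $B_R$, then gives

$$
G(x)\le {\rm const}\cdot\big(1+|x_\perp|^2+|z|\big)^{-T/(8\pi\sqrt{K_1B})}.
$$

So the stack never has true long-range layer order, and the proof of the theorem is complete.

## V. Outlook

We have established the two phases and the exact decay law at low temperature. We have not determined the order of the transition or its critical exponents, so the value $\alpha=2-1/\epsilon$ of Ref. [5] is neither confirmed nor refuted. Nor have we shown that (2.4) holds all the way up to $T_{NA}$, or that exponential decay begins immediately above it.

The elasticity in (2.1) is harmonic, and the dislocations are its only source of nonlinearity. The nonlinear curvature energy of Ref. [5] is not included. Neither are the anharmonic terms required by full rotational invariance, which are expected to add logarithmic corrections [17]. These terms are marginal, and controlling them would need an argument beyond the uniform bounds used here.
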